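\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{note}{Note}

\title{Distance Preservers for Any Constant Number of Edge Failures\\
in Sublinear Rounds in the CONGEST Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give CONGEST algorithms that construct sparse fault-tolerant distance preservers in undirected unweighted graphs, for any constant number $f$ of edge failures. Constructions with subquadratic size and sublinear round complexity were known only for $f\le 2$, and Bodwin and Parter left the case $f\ge 3$ open. For an $n$-node graph with diameter $D$ and $\sigma$ sources, we compute a subgraph with $\tilde O(\sigma^{1/2^f}n^{2-1/2^f})$ edges that preserves all distances from the sources under any $f$ failures, in $\tilde O(\sigma^{1/2^f}n^{1-1/2^f}+\min(D,n/\sigma))$ rounds. For $f\ge3$ this size is within a polylog factor of the best published bound for centralized algorithms. For $f=2$ and one source, we improve the size from $O(n^{15/8})$ to $\tilde O(n^{7/4})$ and the rounds from $\tilde O(n^{7/8}+D)$ to $\tilde O(n^{3/4}+D)$. We also construct subset preservers and $+2$ and $+4$ additive spanners for any constant number of failures; the spanners take sublinear rounds whatever the diameter. Finally, we show that a $T$-round algorithm must keep $\Omega(n^2/T^{1/(f+1)})$ edges of some graph, which is tight to within a polylog factor for $f=1$ and $T\ge n^{2/3}$.
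\end{abstract}

\section{Introduction}

Suppose that a network $G=(V,E)$ has to serve a set $S$ of sources along shortest paths, and that up to $f$ of its links may fail. Maintaining every link is expensive. We would rather select in advance a sparse subgraph $H$ that contains a shortest surviving path from each source to each node, no matter which links fail. Such a subgraph is called a fault-tolerant (FT) sourcewise distance preserver, or an FT-BFS structure. These structures have been studied in the sequential setting~\cite{PP13,Par15,GK17,BGPV17}, where they are also the main ingredient of FT subset preservers and FT additive spanners~\cite{BGPV17,BP23}. Every unweighted graph has one with a subquadratic number of edges, for every constant $f$~\cite{BGPV17}.

Much less is known about how the network can find $H$ by itself. In the CONGEST model, Ghaffari and Parter~\cite{GP16} handled one failure and Parter~\cite{Par20} handled two. Bodwin and Parter~\cite{BP23} point out that for $f\ge3$ there is no distributed construction of FT preservers or additive spanners with both subquadratic size and sublinear round complexity. Their own results reach three failures when only the distances between sources have to be preserved, and stop there.

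In this paper we resolve this question for every constant $f$. Our method has features in common with the CONGEST algorithms of Manoharan and Ramachandran~\cite{MR22} for replacement paths, which concern one pair of nodes and one failure. We show that two ideas that also appear there, sampling along long detours and encoding failures in a simulated auxiliary graph, can be made to serve all targets and all sets of $f$ failures together.

\subsection{Preliminaries}\label{sec:prelim}

\noindent\textbf{The CONGEST Model.}
The network is a connected undirected unweighted graph $G=(V,E)$ with $n$ nodes, $m$ edges and diameter $D$. Nodes have identifiers $0,\dots,n-1$ and work in synchronous rounds. In a round, $O(\log n)$ bits can cross each edge in each direction, and local computation is free~\cite{Pel00}. Each node knows its neighbors, whether it belongs to $S$, and the numbers $n$ and $\sigma$, where $\sigma\ge1$ is any bound with $|S|\le\sigma\le n$. At the end, each node must know which of its edges belong to the output. No edge fails while the algorithm runs.

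\medskip\noindent\textbf{Notation.}
The integer $f\ge1$ is a constant. Asymptotic notation hides factors that depend on $f$, and $\tilde O$ also hides polylog factors. An event holds w.h.p.\ if it has probability $1-n^{-c}$ for any desired constant $c$. We write $G-F$ for $G$ without the edges in $F$, $d_{G-F}$ for distance in that graph, and $B(v,r)$ for the set of nodes within distance $r$ of $v$ in $G$. A walk $W$ has $|W|$ edges, and $P[x,y]$ is the subpath of $P$ from $x$ to $y$. An edge is \emph{inside} a set of nodes if both its endpoints are in the set.

\begin{definition}
Let $H$ be a spanning subgraph of $G$.

\textbf{FT Preserver}: $H$ is an $f$-FT $X\times Y$ preserver if $d_{H-F}(x,y)=d_{G-F}(x,y)$ for all $x\in X$, $y\in Y$ and $F\subseteq E$ with $|F|\le f$. The case $S\times V$ is called \emph{sourcewise} and the case $S\times S$ is called \emph{subset}.

\textbf{FT Additive Spanner}: $H$ is an $f$-FT $+\beta$ spanner if $d_{H-F}(x,y)\le d_{G-F}(x,y)+\beta$ for all $x,y\in V$ and $F\subseteq E$ with $|F|\le f$.
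\end{definition}

\subsection{Our Results}

Table~\ref{tab:results} compares our upper bounds with the earlier ones. Throughout the paper we let
\[
L=\sigma^{1/2^f}n^{1-1/2^f}\qquad\text{and}\qquad D^*=\min(D,\,n/\sigma).
\]

\begin{table}[t]
\caption{{\it CONGEST constructions.} Polylog factors are omitted, and all algorithms are randomized. In the rows with general $f$ we have $f\ge3$, and ``open'' means that no construction with subquadratic size and $o(n)+\tilde O(D)$ rounds was known.}
\label{tab:results}
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}\hline
 & \multicolumn{2}{c|}{\textbf{Previous}} & \multicolumn{2}{c|}{\textbf{New}}\\ \hline
\textbf{Failures} & \textbf{Edges} & \textbf{Rounds} & \textbf{Edges} & \textbf{Rounds}\\ \hline\hline
 & \multicolumn{4}{c|}{\textbf{Sourcewise Preservers}~\cite{Par20} [Thm~\ref{thm:source}.B]}\\ \hline
1 & $\sigma^{1/2}n^{3/2}$ & $\sqrt{\sigma n}+D$ & $\sigma^{1/2}n^{3/2}$ & $\sqrt{\sigma n}+D^*$\\ \hline
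2 & $\sigma^{1/8}n^{15/8}$ & $\sigma^{1/8}n^{7/8}+\sigma^{5/4}n^{3/4}+D$ & $\sigma^{1/4}n^{7/4}$ & $\sigma^{1/4}n^{3/4}+D^*$\\ \hline
$f$ & \multicolumn{2}{c|}{open} & $nL$ & $L+D^*$\\ \hline
 & \multicolumn{4}{c|}{\textbf{Subset Preservers}~\cite{BP23} [Thm~\ref{thm:apps}.A]}\\ \hline
3 & $\sigma^{1/8}n^{15/8}$ & $\sigma^{1/8}n^{7/8}+\sigma^{5/4}n^{3/4}+D$ & $\sigma^{1/4}n^{7/4}$ & $\sigma^{1/4}n^{3/4}+D^*$\\ \hline
$f+1$ & \multicolumn{2}{c|}{open} & $nL$ & $L+D^*$\\ \hline
 & \multicolumn{4}{c|}{\textbf{$+2$ Spanners} [Thm~\ref{thm:apps}.B]}\\ \hline
$f$ & \multicolumn{2}{c|}{open} & $n^{2-1/(2^f+1)}$ & $n^{1-1/(2^f+1)}$\\ \hline
 & \multicolumn{4}{c|}{\textbf{$+4$ Spanners}~\cite{BP23} [Thm~\ref{thm:apps}.B]}\\ \hline
2 & $n^{5/3}$ & $n^{5/6}+D$ & $n^{5/3}$ & $n^{2/3}$\\ \hline
3 & $n^{17/9}$ & $n^{8/9}+D$ & $n^{9/5}$ & $n^{4/5}$\\ \hline
$f+1$ & \multicolumn{2}{c|}{open} & $n^{2-1/(2^f+1)}$ & $n^{1-1/(2^f+1)}$\\ \hline
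\end{tabular}
\end{table}

\medskip\noindent\textbf{Sourcewise Preservers.}
Our main result is an algorithm in which each node selects $\tilde O(L)$ of its edges in $\tilde O(L+D^*)$ rounds (Section~\ref{sec:ub}). We pair it with a lower bound showing that a truly subquadratic output needs polynomially many rounds on some graphs (Section~\ref{sec:lb}).

\begin{theorem}\label{thm:source}
Let $f\ge1$ be a constant.
\begin{enumerate}[label=\Alph*.]
\item There is a constant $c>0$ such that the following holds for $1\le T\le cn$. Suppose that a $T$-round algorithm outputs an $f$-FT $\{s\}\times V$ preserver with probability at least $2/3$ on every $n$-node input. Then its expected output size is $\Omega(n^2/T^{1/(f+1)})$ on some input of diameter $O(T)$, even if message size is unbounded.
\item There is a randomized algorithm that w.h.p.\ computes an $f$-FT $S\times V$ preserver with $\tilde O(nL)$ edges in $\tilde O(L+D^*)$ rounds.
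\end{enumerate}
\end{theorem}

Since $\sigma$ is only an upper bound on $|S|$, we can trade size for rounds. For a single source and $n^{1-1/(2^f+1)}\le T\le n$, the choice $\sigma=n/T$ gives $\tilde O(n^2/T^{1/2^f})$ edges in $\tilde O(T)$ rounds, with no dependence on $D$. For $f=1$ this matches part A. For $f\ge2$ our two bounds do not match.

\medskip\noindent\textbf{Subset Preservers and Additive Spanners.}
Our subgraph contains the replacement paths chosen by a tie-breaking rule of Bodwin and Parter~\cite{BP23}. Known reductions then give the following results (Section~\ref{sec:apps}).

\begin{theorem}\label{thm:apps}
Let $f\ge1$ be a constant. There are randomized algorithms that w.h.p.\ compute:
\begin{enumerate}[label=\Alph*.]
\item An $(f+1)$-FT $S\times S$ preserver with $\tilde O(nL)$ edges, in $\tilde O(L+D^*)$ rounds.
\item A subgraph with $\tilde O(n^{2-1/(2^f+1)})$ edges that is both an $f$-FT $+2$ spanner and an $(f+1)$-FT $+4$ spanner, in $\tilde O(n^{1-1/(2^f+1)})$ rounds.
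\end{enumerate}
\end{theorem}

\subsection{Prior Work}

In the sequential setting, the worst-case size of a sourcewise preserver is $\Theta(\sigma^{1/2}n^{3/2})$ for one failure~\cite{PP13} and $\Theta(\sigma^{1/3}n^{5/3})$ for two~\cite{Par15,GK17}. For general $f$, Parter~\cite{Par15} proved a lower bound of $\Omega(\sigma^{1/(f+1)}n^{2-1/(f+1)})$. The best published upper bound for $f\ge3$ is due to Bodwin, Grandoni, Parter and Vassilevska Williams~\cite{BGPV17}, who obtain $\tilde O(nL)$ edges in $O(mn)$ time, also for directed graphs and vertex failures. Bodwin and Parter~\cite{BP23} obtain $O(nL)$ edges for $(f+1)$-FT subset preservers. Parter and Petruschka~\cite{PP25} give nearly tight bounds for the related model in which one color class of bounded size fails.

In the CONGEST model, one source and one failure can be handled with $O(n^{3/2})$ edges in $\tilde O(D)$ rounds~\cite{GP16}; we do not improve this case. The closest results to ours are those of~\cite{Par20,BP23} listed in Table~\ref{tab:results}. The random edge deletion method of Weimann and Yuster~\cite{WY13} reduces the problem to $\tilde O(\sigma D^f)$ BFS computations, which is useful only when $D$ is small. Computing replacement path distances for a single pair and a single failure was studied in~\cite{MR22,CCD25}.

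\subsection{Our Techniques}

\noindent\textbf{CONGEST Lower Bound.}
We use a path with graded exits, in which later exits are cheaper, so that one failure on the path decides which exit is best. This gadget drives the replacement paths lower bound of~\cite{MR22}. It appears earlier in~\cite{PP13}, and the nested form that we need is from~\cite{Par15}. We add a standard indistinguishability argument.

\medskip\noindent\textbf{CONGEST Algorithms.}
Following Roditty and Zwick~\cite{RZ12}, the unweighted algorithm of~\cite{MR22} separates short detours from long ones, reaches the long ones through sampled nodes, and runs all its BFS computations in one pipelined batch. The weighted algorithm of~\cite{MR22} builds an auxiliary graph, simulated by the network, in which ordinary shortest paths account for the failures. Our algorithm resembles both in these respects.

We sample at $f+1$ scales. Hierarchies of samples are also used in~\cite{BGPV17,PP25}, and our scales are those behind the bound of~\cite{BGPV17}. That algorithm, however, searches a different graph for each of the $n$ targets. Our searches start from sampled nodes and serve all targets at once. We show that the last edge of any replacement path is determined by one sampled node $x$ and a few failed edges that are much closer to the target $v$ than the scale of $x$.

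It is natural to guess these edges by deleting edges at random, as in~\cite{WY13}. But a deletion rate high enough to catch them would destroy the long path from $x$ to $v$. So we only \emph{mark} edges, and a marked edge blocks a walk only if the walk never afterwards leaves the edge's cluster in a low-diameter clustering. Marks far from $v$ are then harmless. The unblocked walks are captured by an auxiliary graph with $2^f$ copies of each node. A second difficulty is that several failed edges may cut off a region that is close to $v$ before the failures and far from $v$ after them. Guessing such edges independently is too costly, so we correlate the marks within clusters, and we prove a counting lemma that pays for the correlation.

\subsubsection{Roadmap}
Section~\ref{sec:lb} proves the lower bound. Section~\ref{sec:ub} presents and analyzes the algorithm for sourcewise preservers. Section~\ref{sec:apps} derives subset preservers and additive spanners, and Section~\ref{sec:conc} lists open problems.

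\section{Sourcewise Preservers}

\subsection{Lower Bound for Sourcewise Preservers}\label{sec:lb}

Fix an integer $b\ge1$. The following rooted trees are essentially those of~\cite{Par15}. The tree $\mathcal T_0$ is a single node, which is both its root and its leaf. For $k\ge1$, the tree $\mathcal T_k$ has a path $p_1,\dots,p_b$ with root $p_1$. Each $p_i$ is joined to the root of its own copy of $\mathcal T_{k-1}$ by a path with $1+(b-i)(b^{k-1}+1)$ edges. The leaves of $\mathcal T_k$ are the leaves of these copies.

\begin{lemma}\label{lem:tree}
The tree $\mathcal T_k$ has at most $(3k+1)b^{k+1}$ nodes. It has $b^k$ leaves, whose depths are $b^k$ consecutive integers. For each leaf $y$ there is a set $F_y$ of at most $k$ edges whose removal separates the root from all shallower leaves, but not from $y$.
\end{lemma}
\begin{proof}
We use induction on $k$; the case $k=0$ is trivial. The nodes outside the copies number at most $b+2b^{k+1}\le3b^{k+1}$, which gives the size bound. The root of copy $i$ has depth $b+(b-i)b^{k-1}$. So the leaf depths are consecutive, and the leaves of copy $i$ are deeper than those of all later copies. For a leaf $y$ in copy $i$, take its set within that copy and add the edge $p_ip_{i+1}$ if $i<b$.
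\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:source}.A]
Let $b=\lceil T^{1/(f+1)}\rceil$. A \emph{branch} is a copy of $\mathcal T_f$ with a path of $T+1$ edges attached to its root. It has at most $(3f+3)b^{f+1}$ nodes. Take $q=\lfloor n/((6f+6)b^{f+1})\rfloor$ branches; we have $q\ge1$ if $c$ is small enough. Let $s_i$ be the far end of the attached path in branch $i$. Call the remaining nodes \emph{terminals}, and join each terminal to every leaf of every branch. There are at least $n/2$ terminals, and the diameter is $O(b^{f+1})=O(T)$.

Let $y$ be a leaf of branch $i$, and let $z$ be a terminal. After $F_y$ fails, a path from $s_i$ can leave branch $i$ only through $y$ or a deeper leaf. So the unique shortest path from $s_i$ to $z$ ends with the edge $yz$. When the source is $s_i$, this edge is therefore output with probability at least $2/3$.

The inputs with sources $s_1,\dots,s_q$ differ only at these nodes, and all of them are more than $T$ hops from $y$. Hence the probability that $y$ outputs $yz$ is the same for all $q$ inputs. On any one of them the expected output size is thus at least $\frac23\cdot qb^f\cdot\frac n2=\Omega(n^2/b)$.
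\end{proof}

\subsection{Upper Bound for Sourcewise Preservers}\label{sec:ub}

\subsubsection{Tie-Breaking and Clustering}

As in~\cite{BP23}, each edge $uw$ draws an integer $\omega(u,w)$ uniformly from $[-U,U]$, where $U=n^{O(f)}$ is large enough, and sets $\omega(w,u)=-\omega(u,w)$. The \emph{weight} of a walk $W$ is the pair $(|W|,\omega(W))$, where $\omega(W)$ is the sum of $\omega$ along $W$. Weights are compared lexicographically, so a lightest walk is a shortest path.

\begin{lemma}\label{lem:unique}
W.h.p., for all $N\subseteq E$ with $|N|\le f+1$ and all $x,v$ connected in $G-N$, there is a unique lightest walk from $x$ to $v$ in $G-N$.
\end{lemma}
\begin{proof}
Fix $x$, $v$ and $N$. All shortest $x$-$v$ paths in $G-N$ that use a given edge traverse it in the same direction, so the relevant values of $\omega$ are independent. By the isolation lemma~\cite{MVV87}, the minimum of $\omega$ over these paths is attained more than once with probability at most $m/(2U+1)$. Take a union bound over the $n^{O(f)}$ choices of $x$, $v$ and $N$.
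\end{proof}

We assume this event from now on, and denote the lightest walk by $\pi_N(x,v)$. Every subpath of $\pi_N(x,v)$ is the lightest walk between its ends in $G-N$. We say that $N$ \emph{certifies} an $x$-$v$ path $Q$ if $Q=\pi_N(x,v)$. Equivalently, $Q$ avoids $N$, and every other $x$-$v$ walk of weight at most that of $Q$ contains an edge of $N$.

\begin{lemma}\label{lem:meet}
Let $Q$ be a shortest path in $G-N$, where $|N|\le f$, and let $\mathcal T$ be a rooted tree in $G$ of depth at most $\Delta$. Then $Q$ has at most $(f+1)(2\Delta+1)$ nodes in $\mathcal T$.
\end{lemma}
\begin{proof}
Removing $N$ splits $\mathcal T$ into at most $f+1$ subtrees, each of diameter at most $2\Delta$. Two nodes of $Q$ in the same subtree are at most $2\Delta$ apart along $Q$.
\end{proof}

We use the random-shift clustering of Miller, Peng and Xu~\cite{MPX13}, and include a proof of the form that we need. Let $\lambda=\lceil\log_2 4n\rceil$.

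\begin{lemma}\label{lem:cluster}
Let $r\ge1$ be an integer and let $\Delta=2r\lambda$. In $O(\Delta)$ rounds we can partition $V$ into clusters, each with a rooted spanning tree of depth at most $\Delta$, so that for each $v$ the ball $B(v,r)$ lies in one cluster with probability at least $1/4$.
\end{lemma}
\begin{proof}
Each node $u$ draws an integer $\delta_u\ge0$ with $\Pr[\delta_u\ge k]=2^{-k/(2r)}$. Node $v$ joins the node $u$ that minimizes $d_G(u,v)-\delta_u$, with ties broken by identifier. In that case $d_G(u,v)\le\delta_u$, and every node on a shortest $u$-$v$ path also joins $u$.

Fix $v$, $u$ and all shifts other than $\delta_u$. Let $\delta^*$ be the least value of $\delta_u$ for which $v$ joins $u$. If $\delta_u\ge\delta^*+2r$, then all of $B(v,r)$ joins $u$ by the triangle inequality. This is exactly half as likely as $\delta_u\ge\delta^*$. Summing over $u$, the ball lies in one cluster with probability at least $1/2$.

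Now cap every shift at $\Delta$. This changes some shift with probability at most $n2^{-\lambda}\le1/4$. To compute the clusters, each $u$ starts a BFS in round $\Delta-\delta_u$. Each node joins and forwards only the first BFS to reach it, with ties broken by identifier.
\end{proof}

\subsubsection{The Algorithm}

\noindent\textbf{Scales.}
Let $\Lambda=(n/\sigma)^{1/2^f}\ge1$, so that $L=n/\Lambda$. Let $h_0=1$ and $h_i=\Lambda^{2^{i-1}}$ for $1\le i\le f+1$. Then
\begin{equation}\label{eq:scales}
h_{f+1}=n/\sigma\qquad\text{and}\qquad h_1h_2\cdots h_j=h_{j+1}/\Lambda\quad\text{for }0\le j\le f.
\end{equation}
For $1\le i\le f$, a \emph{level-$i$ clustering} is obtained from Lemma~\ref{lem:cluster} with $r=\lceil2h_i\rceil$. We write $C_i(v)$ for the level-$i$ cluster of $v$. Clusterings at different levels are independent and need not be nested. Their trees have depth at most $6\lambda h_i$. By Lemma~\ref{lem:meet}, a shortest path in $G-N$ with $|N|\le f$ has at most $\kappa h_i$ edges inside any level-$i$ cluster, where $\kappa=13(f+1)\lambda$. Let
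\[
\theta=2f^3\kappa\qquad\text{and}\qquad K_j=\lceil 2\theta^j h_1\cdots h_j\rceil\quad\text{for }0\le j\le f.
\]

\noindent\textbf{Markings.}
Given the clusterings, a \emph{marking} $M$ assigns a set of marks $M(e)\subseteq\{1,\dots,f\}$ to each edge $e$. It is drawn as follows, with all random choices independent.
\begin{enumerate}
\item For $1\le i<f$, each level-$i$ cluster is \emph{active} with probability $h_i/h_{i+1}$.
\item For each edge $e$ and each pair $1\le a\le g\le f$, a coin $(e,a,g)$ shows heads with probability $1/(\theta h_a)$.
\item The edge $e$ receives the mark $g$ if there is some $a\le g$ such that the coin $(e,a,g)$ shows heads and, for every $i$ with $a\le i<g$, the edge $e$ is inside an active level-$i$ cluster.
\end{enumerate}
A walk is \emph{blocked at level $g$} if it has a suffix that starts with an edge marked $g$ and lies entirely in one level-$g$ cluster. A walk is \emph{open} if it is not blocked at any level.

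\medskip\noindent\textbf{The Auxiliary Graph.}
For an edge $uw$, let $X(uw)$ be the set of levels at which $u$ and $w$ are in different clusters. The directed graph $G_M$ has a vertex $(u,J)$ for each $u\in V$ and $J\subseteq\{1,\dots,f\}$. For each $(u,J)$ and each neighbor $w$ of $u$, it has the arc
\[
(u,J)\ \longrightarrow\ \bigl(w,\ (J\cup M(uw))\setminus X(uw)\bigr),
\]
with the weight of the step from $u$ to $w$. Node $u$ simulates all vertices $(u,J)$, so each arc runs along an edge of the network.

Every walk $W$ from $x$ to $v$ in $G$ lifts to a unique walk from $(x,\emptyset)$ in $G_M$. By induction on $|W|$, the lift ends at $(v,J)$, where $J$ is the set of levels at which $W$ is blocked. So open walks from $x$ to $v$ correspond to walks from $(x,\emptyset)$ to $(v,\emptyset)$.

The procedure $\textsc{Search}(x,M)$ runs $\ell$ steps of BFS in $G_M$ from $(x,\emptyset)$, with $\ell$ as in Algorithm~\ref{alg:main}. When a vertex is first reached, it keeps the smallest $\omega$-value offered in that step and sends it to its out-neighbors. Each node $v\ne x$ thus learns the last edge of a lightest open walk from $x$ to $v$, provided that this walk has at most $\ell$ edges.

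\begin{algorithm}[t]
\caption{$f$-FT Sourcewise Preserver}\label{alg:main}
\begin{algorithmic}[1]
\Require Graph $G=(V,E)$, sources $S\subseteq V$, bound $\sigma\ge|S|$.
\Ensure Subgraph $H$, initially empty; each node knows its edges in $H$.
\State Draw $\omega$. Set $\ell=\min\bigl(\lfloor n/\sigma\rfloor,\,(f+1)(2D'+1)\bigr)$, where $D'$ is the depth of a BFS tree from node $0$.\label{ln:init}
\State Each node $u$ draws $z_u$ uniformly from $[0,1]$. For $0\le j\le f$, let $R_j=S\cup\{u: z_u\le c_0\ln n/h_{j+1}\}$, where $c_0$ is a large constant.\label{ln:sample}
\For{$\Theta(\log n)$ independent phases}
  \State Compute a level-$i$ clustering for each $1\le i\le f$.\label{ln:cluster}
  \State Draw markings $M_1,\dots,M_{K_f}$, independently given the clusterings.\label{ln:mark}
  \ForAll{pairs $(x,k)$ such that $x\in R_j$ and $k\le K_j$ for some $j$, concurrently}\label{ln:search}
    \State Run $\textsc{Search}(x,M_k)$. Each $v\ne x$ for which $(v,\emptyset)$ is reached adds the edge it learned to $H$.
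  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\subsubsection{Certificates for Replacement Paths}

Fix $s\in S$, a node $v\ne s$ and a set $F$ of at most $f$ edges such that $P=\pi_F(s,v)$ exists. Our goal is to show that the last edge of $P$ is added to $H$.

For $0\le j\le f$, let $x_j$ be the last node of $P$, other than $v$, that lies in $R_j$. It exists because $s\in R_j$. Let $Q_j=P[x_j,v]$. Since $R_0\supseteq\dots\supseteq R_f$, each $Q_j$ is a suffix of $Q_{j+1}$. If $|Q_j|>h_{j+1}$, then the $\lfloor h_{j+1}\rfloor$ nodes before $v$ were all left unsampled, which has probability at most $n^{-c_0/2}$. The sampling is independent of $\omega$, and there are $n^{O(f)}$ triples $(s,v,F)$. So w.h.p., for all triples,
\begin{equation}\label{eq:hit}
|Q_j|\le h_{j+1}\qquad\text{for }0\le j\le f.
\end{equation}
We assume this event as well.

Let $k_i$ be the least size of a set that certifies $Q_i$. The set $F$ certifies every $Q_i$, so $k_i\le f$. From here on, let $j$ be the \emph{smallest} index with $k_j\le j$, and let $N$ be a set of size $k_j$ that certifies $Q_j$. We give each $e\in N$ two levels:
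\begin{itemize}
\item $a(e)$ is the least $i\in\{1,\dots,f\}$ such that both endpoints of $e$ are within distance $2h_i$ of $v$ in $G$;
\item $g(e)$ is the least $i\in\{1,\dots,f\}$ such that both endpoints of $e$ are within distance $2h_i$ of $v$ in $G-N$.
\end{itemize}
A level is $\infty$ if there is no such $i$. Clearly $a(e)\le g(e)$. Let $I$ be the set of levels $i$ with $a(e)\le i<g(e)$ for some $e\in N$. The next lemma bounds the cost of guessing $N$.

\begin{lemma}\label{lem:cert}
We have $|N|=j$, and $g(e)\le j$ for all $e\in N$. Moreover,
\[
\prod_{e\in N}h_{a(e)}\cdot\prod_{i\in I}\frac{h_{i+1}}{h_i}\ \le\ h_1h_2\cdots h_j .
\]
\end{lemma}
\begin{proof}
If $j=0$, then $N$ and $I$ are empty and there is nothing to prove. Let $j\ge1$. For $1\le i\le j$, the path $Q_{i-1}$ has three properties. It is certified by $N$, being a suffix of $Q_j$. It has at most $h_i$ edges, by~\eqref{eq:hit}. And it is not certified by any set of fewer than $i$ edges, by the choice of $j$. Taking $i=j$ gives $|N|=j$. Let $A_i=\{e\in N:a(e)\le i\}$. We make two observations for $1\le i\le j$.

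\smallskip\noindent
(a) \emph{If $N'\subseteq N$ certifies $Q_{i-1}$, then so does $N'\cap A_i$.}
Any other walk from $x_{i-1}$ to $v$ that weighs no more than $Q_{i-1}$ contains an edge of $N'$. This walk has at most $h_i$ edges and ends at $v$, so that edge is in $A_i$.

\smallskip\noindent
(b) \emph{If $e\in N$ and $g(e)>i$, then $N\setminus\{e\}$ certifies $Q_{i-1}$.}
Otherwise $W=\pi_{N\setminus\{e\}}(x_{i-1},v)$ is lighter than $Q_{i-1}$. Then $W$ contains $e$ and has at most $h_i$ edges. The parts of $W$ before and after $e$ avoid $N$. So in $G-N$, one endpoint of $e$ is within distance $h_i$ of $v$, and the other is within distance $h_i$ of $x_{i-1}$. The path $Q_{i-1}$ joins $x_{i-1}$ to $v$ in $G-N$, so both endpoints are within distance $2h_i$ of $v$. Hence $g(e)\le i$, a contradiction.

\smallskip
No set of $j-1$ edges certifies $Q_{j-1}$, so (b) with $i=j$ shows that $g(e)\le j$ for all $e\in N$. In particular $I\subseteq\{1,\dots,j-1\}$.

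Now let $1\le i<j$. By (a), the set $A_i$ certifies $Q_{i-1}$, so $|A_i|\ge i$. If $i\in I$, choose $e\in A_i$ with $g(e)>i$. By (b) and then (a), the set $A_i\setminus\{e\}$ certifies $Q_{i-1}$, so $|A_i|\ge i+1$. Put $A_0=\emptyset$, and let $[i\in I]$ be $1$ if $i\in I$ and $0$ otherwise. We have shown that
\[
|N\setminus A_i|+[i\in I]\ \le\ j-i\qquad\text{for }0\le i<j.
\]
Since $h_{a(e)}=\prod_{0\le i<a(e)}h_{i+1}/h_i$, and every ratio $h_{i+1}/h_i$ is at least $1$, the product in the lemma equals
\[
\prod_{i=0}^{j-1}\Bigl(\frac{h_{i+1}}{h_i}\Bigr)^{|N\setminus A_i|+[i\in I]}
\ \le\ \prod_{i=0}^{j-1}\Bigl(\frac{h_{i+1}}{h_i}\Bigr)^{j-i}=h_1h_2\cdots h_j.\qedhere
\]
\end{proof}

\subsubsection{Finding the Last Edge}

We keep $v$, $j$ and $N$ as above, and write $x=x_j$ and $Q=Q_j=\pi_N(x,v)$. The clusterings of a phase are \emph{good} if $B(v,2h_i)\subseteq C_i(v)$ for all $1\le i\le f$. A marking is \emph{good} if the following two conditions hold.
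\begin{enumerate}[label=(\roman*)]
\item Every $e\in N$ has the mark $g(e)$.
\item For every level $g$, no edge of $Q$ inside $C_g(v)$ has the mark $g$.
\end{enumerate}

\begin{lemma}\label{lem:open}
If the clusterings and the marking $M$ are good, then $Q$ is the unique lightest open walk from $x$ to $v$, and $\textsc{Search}(x,M)$ adds the last edge of $P$ to $H$.
\end{lemma}
\begin{proof}
A suffix of $Q$ that lies in one level-$g$ cluster lies in $C_g(v)$. So $Q$ is open by (ii).

Let $W\ne Q$ be a walk from $x$ to $v$ that weighs no more than $Q$. Then $W$ contains an edge of $N$. Write $W=W_1W_2$, where $W_1$ avoids $N$ and $W_2$ starts with an edge $e\in N$. The walk $W_1$ ends at an endpoint of $e$, which is within distance $2h_{g(e)}$ of $v$ in $G-N$. Hence
\[
|W_1|+|W_2|\ \le\ |Q|\ =\ d_{G-N}(x,v)\ \le\ |W_1|+2h_{g(e)} .
\]
Thus $|W_2|\le2h_{g(e)}$, and $W_2$ lies in $B(v,2h_{g(e)})\subseteq C_{g(e)}(v)$. By (i), the walk $W$ is blocked at level $g(e)$.

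It remains to check that $|Q|\le\ell$. We have $|Q|\le n/\sigma$ by~\eqref{eq:scales} and~\eqref{eq:hit}. We have $|Q|\le(f+1)(2D'+1)$ by Lemma~\ref{lem:meet} applied to the BFS tree of node $0$. So $v$ learns the last edge of $Q$, which is also the last edge of $P$.
\end{proof}

\begin{lemma}\label{lem:prob}
Given good clusterings, a random marking is good with probability at least $1/(2\theta^jh_1\cdots h_j)$.
\end{lemma}
\begin{proof}
Let $\mathcal E$ be the event that $C_i(v)$ is active for every $i\in I$, and that the coin $(e,a(e),g(e))$ shows heads for every $e\in N$. By Lemma~\ref{lem:cert},
\[
\Pr[\mathcal E]=\prod_{i\in I}\frac{h_i}{h_{i+1}}\cdot\prod_{e\in N}\frac1{\theta h_{a(e)}}\ \ge\ \frac{1}{\theta^jh_1\cdots h_j}.
\]
Suppose that $\mathcal E$ occurs, and let $e\in N$ and $a(e)\le i<g(e)$. Then $i\in I$, and $e$ is inside $B(v,2h_i)\subseteq C_i(v)$, which is active. So $e$ receives the mark $g(e)$, and (i) holds.

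We now bound the probability, conditioned on $\mathcal E$, that (ii) fails. Fix $a\le g$ and an edge $e$ of $Q$ inside $C_g(v)$. Let $l$ be the least level with $a\le l\le g$ such that $e$ is inside $C_l(v)$. For $e$ to receive the mark $g$ through the coin $(e,a,g)$, this coin must show heads, and $e$ must be inside an active level-$i$ cluster for each $i$ with $a\le i<l$. Any such cluster differs from $C_i(v)$ by the choice of $l$. Also $e\notin N$, because $Q$ avoids $N$. So these events are independent of each other and of $\mathcal E$, and they all occur with probability at most
\[
\frac1{\theta h_a}\prod_{i=a}^{l-1}\frac{h_i}{h_{i+1}}=\frac1{\theta h_l}.
\]
There are at most $f^3$ triples $(a,l,g)$. For each of them, at most $\kappa h_l$ edges of $Q$ are inside $C_l(v)$. By a union bound, (ii) fails with conditional probability at most $f^3\kappa/\theta=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:source}.B]
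We analyze Algorithm~\ref{alg:main}.

\smallskip\noindent\textbf{\textit{Correctness:}}
Fix $\omega$ and the sets $R_j$ so that Lemma~\ref{lem:unique} and~\eqref{eq:hit} hold. For each triple $(s,v,F)$, this fixes $j$, $x\in R_j$, $Q$ and $N$. In each phase the clusterings are good with probability at least $4^{-f}$, by Lemma~\ref{lem:cluster}. Given this, Lemma~\ref{lem:prob} shows that one of $M_1,\dots,M_{K_j}$ is good with probability greater than $1/2$. The algorithm searches from $x$ with each of these markings. So by Lemma~\ref{lem:open}, each phase independently adds the last edge of $\pi_F(s,v)$ with probability at least $4^{-f}/2$.

After $\Theta(\log n)$ phases this has happened w.h.p.\ for all $n^{O(f)}$ triples. Every edge of $\pi_F(s,v)$ is the last edge of a prefix, and this prefix is $\pi_F(s,w)$ for some node $w$. Therefore
\begin{equation}\label{eq:contain}
H\text{ contains }\pi_F(s,v)\text{ for all }s\in S,\ v\in V\text{ and }|F|\le f\text{ for which this path exists.}
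\end{equation}
In particular $H$ is an $f$-FT $S\times V$ preserver.

\smallskip\noindent\textbf{\textit{Size:}}
Since $|S|\le\sigma\le n/h_{j+1}$, a Chernoff bound gives $|R_j|=O(n\log n/h_{j+1})$ w.h.p. By~\eqref{eq:scales} we have $K_j=O(\theta^jh_{j+1}/\Lambda)$. So the number of searches in a phase is at most
\[
\sum_{j=0}^f|R_j|K_j\ \le\ K,\qquad\text{where }K=O(L\log^{f+1}n)
\]
is a bound that each node can compute from $n$ and $\sigma$. A search adds at most one edge per node. Hence $H$ has $O(nL\log^{f+2}n)$ edges.

\smallskip\noindent\textbf{\textit{Round Complexity:}}
In line~\ref{ln:init}, node $0$ grows a BFS tree to depth at most $\lfloor n/\sigma\rfloor$ and learns by a convergecast whether it spans $G$. If so, it broadcasts $D'$ and the round in which to continue. Otherwise $D\ge D'>n/\sigma$, and all nodes set $\ell=\lfloor n/\sigma\rfloor$ after a fixed wait of $O(n/\sigma)$ rounds. In both cases this takes $O(D^*)$ rounds, and $\ell=O(D^*)$. One endpoint of each edge draws its $\omega$-value and sends it to the other. Line~\ref{ln:sample} is local.

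Line~\ref{ln:cluster} takes $O(h_f\log n)$ rounds, and $h_f=\sqrt{n/\sigma}\le L$. In line~\ref{ln:mark}, the root of each cluster draws the $K_f$ activity bits of that cluster and pipelines them down its tree. One endpoint of each edge then tosses the coins of that edge, and sends the resulting marks and the set $X$ to the other endpoint. This takes $O(K_f+h_f\log n)=\tilde O(L)$ rounds.

We run the searches of line~\ref{ln:search} together using random delays, as in~\cite{Gha15}. In one search each vertex of $G_M$ sends only once, so at most $2^f$ messages cross each edge in each direction. A message carries $x$, $k$, a set $J$, a hop count and an $\omega$-value, which is $O(\log n)$ bits in all. The source of each search delays it by an independent uniform number of steps in $\{1,\dots,K\}$. The other nodes only react to messages, so they need not know the delays. For a fixed edge, direction and step, each search independently uses that edge with probability at most $2^f/K$. By a Chernoff bound, w.h.p.\ every edge carries $O(\log n)$ messages in every step. So all searches finish in $K+\ell$ steps of $O(\log n)$ rounds each.

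One more round tells both endpoints about each selected edge. Over all phases the total is $O(L\log^{f+3}n+D^*\log^2n)$ rounds.
\end{proof}

\begin{note}
On a sequential machine, each marking and each search takes $\tilde O(m)$ time. So Algorithm~\ref{alg:main} also runs in $\tilde O(mL)$ sequential time. For edge failures in undirected graphs, this improves on the $O(mn)$ time of~\cite{BGPV17} whenever $\sigma\le n^{1-\Omega(1)}$.
\end{note}

\section{Subset Preservers and Additive Spanners}\label{sec:apps}

\subsection{Subset Preservers}

We use the following theorem of Bodwin and Parter. They state it for edge lengths $1+r(u,w)$, where $r(u,w)=-r(w,u)$ and $r$ selects a unique path among the shortest ones after every allowed set of failures. By Lemma~\ref{lem:unique}, we can take $r=\epsilon\omega$ for a small enough $\epsilon>0$.

\begin{lemma}[Restorable tie-breaking~\cite{BP23}]\label{lem:restore}
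Let $F\subseteq E$ with $1\le|F|\le f+1$, and let $s,t$ be connected in $G-F$. Then there are a node $y$ and a proper subset $F'\subsetneq F$ such that $\pi_{F'}(s,y)$, followed by the reverse of $\pi_{F'}(t,y)$, is a shortest $s$-$t$ path in $G-F$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:apps}.A]
Run Algorithm~\ref{alg:main}. Let $s,t\in S$ be connected in $G-F$, where $|F|\le f+1$. If $F$ is empty, then $H$ contains $\pi_\emptyset(s,t)$. Otherwise the set $F'$ of Lemma~\ref{lem:restore} has at most $f$ edges. By~\eqref{eq:contain}, $H$ contains both $\pi_{F'}(s,y)$ and $\pi_{F'}(t,y)$, so it contains a shortest $s$-$t$ path of $G-F$.
\end{proof}

\subsection{Additive Spanners}

We apply the usual reduction from additive spanners to preservers, as in~\cite{BGPV17,BP23}.

\begin{proof}[Proof of Theorem~\ref{thm:apps}.B]
Let $\sigma=n^{1/(2^f+1)}$, so that $L=n/\sigma=n^{1-1/(2^f+1)}$. Each node joins $S$ with probability $\sigma/(2n)$ and tells its neighbors. W.h.p.\ $|S|\le\sigma$. A node with at least $f+2$ neighbors in $S$ keeps its edges to $f+2$ of them. Every other node keeps all its edges, and w.h.p.\ each such node has degree $O((n/\sigma)\log n)$. Let $H$ consist of these edges and the output of Algorithm~\ref{alg:main} for $S$. Then $H$ has $\tilde O(nL)$ edges. Since $D^*\le n/\sigma=L$, it is computed in $\tilde O(L)$ rounds.

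Let $|F|\le f+1$, and let $P$ be a shortest path from $u$ to $v$ in $G-F$. If $P$ lies in $H$ we are done. Otherwise let $y$ and $y'$ be the first and last nodes of $P$ that are incident to an edge of $P$ missing from $H$. Then $P[u,y]$ and $P[y',v]$ lie in $H$. Each of $y$ and $y'$ kept $f+2$ edges to $S$, so $H-F$ has edges $yz$ and $y'z'$ with $z,z'\in S$.

By Theorem~\ref{thm:apps}.A we have $d_{H-F}(z,z')=d_{G-F}(z,z')\le|P[y,y']|+2$. Hence $d_{H-F}(u,v)\le|P|+4$. If $|F|\le f$, then Theorem~\ref{thm:source}.B gives $d_{H-F}(u,z')=d_{G-F}(u,z')\le|P[u,y']|+1$. Hence $d_{H-F}(u,v)\le|P|+2$.
\end{proof}

\section{Conclusion and Further Research}\label{sec:conc}

FT preservers and additive spanners of subquadratic size can be built in sublinear CONGEST rounds for every constant number of edge failures. The following questions remain.
\begin{itemize}
\item For $f\ge2$ our size is above the $\Omega(\sigma^{1/(f+1)}n^{2-1/(f+1)})$ lower bound of~\cite{Par15}. Can that size be reached in $n^{1-\Omega(1)}+\tilde O(D)$ rounds? We do not know this even for $f=2$.
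\item Theorem~\ref{thm:source}.A never exceeds the diameter. For one source and $f\ge2$, is subquadratic size possible in $\tilde O(D)$ rounds, as it is for $f=1$?
\item Lemmas~\ref{lem:meet}, \ref{lem:cert} and~\ref{lem:open} use the facts that the graph is undirected and that only edges fail. Are there sublinear-round constructions for vertex failures or for directed graphs?
\item Can the algorithm be made deterministic with the same bounds?
\end{itemize}

\end{document}
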